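\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}

\title{Sharp Bounds on Sum-Difference Exponents\\ in Terms of Rational Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor depending only on the number of slopes, how far the sum-difference exponents of the arithmetic Kakeya problem lie below their trivial value $2$. For $k+3$ input slopes and an output slope of rational complexity $D$, the gap is between $1/(300(k+1)D)$ and $13(k+1)/D$. This confirms a conjecture of Tao, whose lower and upper bounds were of order $D^{-(k+1)}$ and $(\log D)/D$. The result holds over every field, and the lower bound has the optimal dependence on $k$. The proof quantifies an injectivity criterion from interference alignment by means of a Pl\"unnecke-type inequality in which entropy takes the place of cardinality. Finally, we apply this inequality to close a gap left by Conlon and Lim for sums of dilates modulo a prime.
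\end{abstract}

\section{INTRODUCTION}

Bourgain \cite{Bourgain99} showed that lower bounds on the dimension of Kakeya sets follow from inequalities that control one projection of a finite planar set by several others. The best exponent in such an inequality, for a set $\cR$ of input slopes and an output slope $s$, is the sum-difference exponent $\SD(\cR;s)\in[1,2]$. Katz and Tao \cite{KT99,KT02} found slopes with exponents at most $11/6$, at most $7/4$, and eventually below $1.676$. Their arithmetic Kakeya conjecture asserts that suitable slopes bring the exponent arbitrarily close to $1$; see \cite{GR19} for equivalent forms, including the entropy form used here. Tao \cite{Tao25} asked how the exponent depends on the slopes when their number is fixed. For rational slopes $\cR=\{0,1,\infty,r_1,\dots,r_k\}$, he introduced the rational complexity $D$, which measures the simplest expression of $s$ as a ratio of integer polynomials in $r_1,\dots,r_k$, and proved that
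\begin{equation}\label{eq:tao}
\frac{c_k}{(D+1)^{k+1}}\;\leqslant\;2-\SD(\cR;s)\;\leqslant\;\frac{C_k\log(2+D)}{D}.
\end{equation}
He obtained matching bounds for $k=0$ and tentatively conjectured that the gap is roughly inverse linear in $D$ for all $k$. The present paper shows that the gap is of order exactly $1/D$.

\textit{Relation to prior work.} Our approach comes from the study of interference channels by G\"ul, Stotz, Jafar, B\"olcskei, and Shamai \cite{GSJBS}. There, signal and interference are separated when $(w_1,w_2)\mapsto w_1+hw_2$ is injective on the integer polynomials in the cross gains, that is, when the direct gain $h$ is not a ratio of two such polynomials. Achievability rests on the slow growth of sets of polynomial values. The converse first balances the entropies of all signals and then builds up the offending ratio term by term. If the $r_i$ are read as cross gains and $s$ as the direct gain, then $D$ is the size of the smallest violation of this injectivity condition.

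A term-by-term argument cannot give the conjectured rate. It pays for each term separately, and a polynomial of complexity $D$ can have on the order of $D^{k+1}$ binary digits. For a single integer, a cost linear in $D$ was obtained by Bukh \cite{Bukh08}, with an entropy version in \cite[Th.~14]{Wu15}. To reach this cost for polynomials, we adapt the minimization argument by which Petridis \cite{Petridis12} proved Pl\"unnecke's inequality. That argument was carried over to dimensions of subspaces in \cite{Lecouvey14}. Minimizing a penalized entropy functional is also central to \cite{GGMT}, and an entropic route to the classical Pl\"unnecke--Ruzsa inequalities is given in \cite{NNZ}.

\textit{Contributions.} We improve both sides of \eqref{eq:tao} to order $1/D$, with explicit constants and over an arbitrary field. The main step is an inequality showing that the Ruzsa distance between a random variable and its dilate grows at most linearly in the complexity of the dilation factor. We also show that our lower bound is tight in $k$ and $D$ simultaneously, and we settle the order of magnitude in a problem of Conlon and Lim \cite{CLmodp}. Our results describe exponents near $2$ and do not improve the numerical bounds of \cite{KT99,KT02}.

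\textit{Notation.} All random variables take finitely many values. $H(\cdot)$ is entropy, $I(\cdot\,;\cdot)$ is mutual information, and logarithms are to base $2$. Calligraphic letters denote sets. $\F$ is a field, and integers are identified with their images in $\F$. For $u\in\{0,1,\dots\}^k$ and $r=(r_1,\dots,r_k)$, we write $|u|=\sum_iu_i$ and $r^u=\prod_ir_i^{u_i}$.

\textit{Outline of the paper.} Section~\ref{sec:model} defines the exponents, and Section~\ref{sec:main} states the results. The upper bound on the gap is prepared in Section~\ref{sec:idea} and proved in Section~\ref{sec:upper}. Sections~\ref{sec:balance} and \ref{sec:growth} supply the two ingredients of the lower bound, which is proved in Section~\ref{sec:lower}. Section~\ref{sec:sharp} treats the dependence on $k$, and Section~\ref{sec:app} contains the application. The appendix proves the standard entropy inequalities we use.

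\section{PROJECTION MODEL}\label{sec:model}

For $a\in\F$, let $\pi_a(x,y)=x+ay$, and let $\pi_\infty(x,y)=y$. We consider a set of $k+3$ distinct slopes
\[
\cR=\{0,1,\infty,r_1,\dots,r_k\},\qquad k\geqslant0,
\]
and an output slope $s\in\F\setminus\cR$. Any three slopes can be moved to $0,1,\infty$ by a linear change of coordinates. The \emph{sum-difference exponent} $\SD(\cR;s)$ is the least constant such that
\begin{equation}\label{eq:sd}
H(X+sY)\leqslant\SD(\cR;s)\,\max_{a\in\cR}H\big(\pi_a(X,Y)\big)
\end{equation}
for all $\F$-valued random variables $X,Y$, which may be dependent. Taking $Y=0$ shows that $\SD\geqslant1$, and $H(X+sY)\leqslant H(X)+H(Y)$ shows that $\SD\leqslant2$. The setting of \cite{Tao25} is $\F=\mathbb{Q}$.

If a finite set $\mathcal{G}\subseteq\F^2$ satisfies $|\pi_a(\mathcal{G})|\leqslant N$ for all $a\in\cR$, then $|\pi_s(\mathcal{G})|\leqslant N^{\SD(\cR;s)}$. To see this, pick one point of $\mathcal{G}$ in each fiber of $\pi_s$ and apply \eqref{eq:sd} to the uniform distribution on these points.

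\section{MAIN RESULT}\label{sec:main}

We need two definitions.

\begin{definition}[Rational complexity \cite{Tao25}]
A polynomial with integer coefficients has \emph{complexity at most $D$} if its total degree is at most $D$ and its coefficients have absolute value at most $2^D$. The \emph{rational complexity} of $s$ relative to $r=(r_1,\dots,r_k)$ is the least integer $D\geqslant1$ such that $s=P(r)/Q(r)$ for polynomials $P,Q$ of complexity at most $D$ with $Q(r)\neq0$. If there is no such $D$, we set $D=\infty$.
\end{definition}

\begin{definition}[Dilation cost]
For an $\F$-valued random variable $U$ with independent copy $U'$, and for $a\in\F\setminus\{0\}$, let
\[
\rho_U(a):=H(U-aU')-H(U).
\]
This is the entropic Ruzsa distance \cite{Tao10} between $U$ and $aU$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\F$ be any field, let $\cR$ and $s$ be as in Section~\ref{sec:model}, and let $D$ be the rational complexity of $s$ relative to $r$. Then
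\begin{equation}\label{eq:main}
\frac{1}{300\,(k+1)\,D}\;\leqslant\;2-\SD(\cR;s)\;\leqslant\;\frac{13\,(k+1)}{D}.
\end{equation}
\end{theorem}
\textit{Proof.} See Section~\ref{sec:upper} for the upper bound and Section~\ref{sec:lower} for the lower bound.

\smallskip
The lower bound is derived from the following inequality.

\begin{theorem}\label{thm:dil}
Let $r_1,\dots,r_k,s\in\F\setminus\{0\}$, and suppose that $s$ has rational complexity at most $D<\infty$ relative to $r$. Then every $\F$-valued random variable $U$ satisfies
\begin{equation}\label{eq:dil}
\rho_U(s)\leqslant24D\Big((3k+1)\,\rho_U(1)+\sum_{i=1}^k\rho_U(r_i)\Big).
\end{equation}
\end{theorem}
\textit{Proof.} See Section~\ref{sec:growth}.

\begin{remark}
Theorem~\ref{thm:main} includes $D=\infty$. Thus $\SD(\cR;s)=2$ if and only if $s$ lies outside the subfield generated by $r_1,\dots,r_k$. This is the counterpart of the injectivity condition of \cite{GSJBS}.
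\end{remark}

\begin{remark}
Let $\F=\mathbb{Q}$, $k=1$, $r_1=2^n$, and let $s<2^{n^2}$ be a positive integer outside $\cR$. Expanding $s$ in base $r_1$ gives $D\leqslant n$. Counting pairs $(P,Q)$ shows that $D>n/2$ for all but a vanishing fraction of these $s$. For such $s$, \eqref{eq:tao} places the gap between the orders $n^{-2}$ and $(\log n)/n$, while \eqref{eq:main} identifies its order as $1/n$.
\end{remark}

\begin{remark}
The factor $k+1$ in the lower bound is necessary; see Section~\ref{sec:sharp}. We do not know whether it is necessary in the upper bound.
\end{remark}

\section{PROOF IDEA AND AUXILIARY RESULT FOR THE UPPER BOUND}\label{sec:idea}

To make the exponent large, we need a set on which $\pi_s$ is injective while the projections along $\cR$ barely expand. As in \cite{GSJBS}, we use sets of polynomial values. For $n\geqslant1$, let
\[
\cW_n:=\Big\{\sum_{|u|\leqslant n}a_ur^u\;:\;a_u\in\{0,\dots,2^n-1\}\Big\},\qquad g(n):=\log|\cW_n|.
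\]
These sets increase with $n$ and contain $0$ and $1$, so $g$ is positive and nondecreasing. The alignment cardinality lemma \cite[Lem.~1]{GSJBS} says, for a similar family, that the ratio of consecutive values of $g$ tends to $1$ along a subsequence. We need a good index in a prescribed range, whatever relations hold among the $r_i$. A doubling estimate provides one.

\begin{lemma}\label{lem:card}
For every $n\geqslant1$, there is an $\ell\in\{n,\dots,2n-1\}$ with
\[
\frac{g(\ell+1)}{g(\ell)}\leqslant2^{(3k+1)/n}.
\]
\end{lemma}

\begin{proof}
The product of the $n$ ratios in question is $g(2n)/g(n)$, so it suffices to prove
\begin{equation}\label{eq:doubling}
g(2n)\leqslant2\cdot8^k\,g(n).
\end{equation}
Every integer in $[0,2^{2n})$ has the form $a+2^na'$ with $0\leqslant a,a'<2^n$. This settles the case $k=0$.

For $k\geqslant1$, let $q=\lceil n/k\rceil$. Every $u$ with $|u|\leqslant2n$ can be written uniquely as $u=qv+u'$ with $u'\in\{0,\dots,q-1\}^k$. Here $|u'|\leqslant k(q-1)<n$ and $|v|\leqslant2n/q\leqslant2k$. Grouping terms according to $v$ and splitting the coefficients, we write each element of $\cW_{2n}$ as
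\[
\sum_{|v|\leqslant2k}r^{qv}\,(w_v+2^nw_v'),\qquad w_v,w_v'\in\cW_n.
\]
There are $\binom{3k}{k}\leqslant8^k$ indices $v$, which gives \eqref{eq:doubling}.
\end{proof}

\section{PROOF OF THE UPPER BOUND IN THEOREM \ref{thm:main}}\label{sec:upper}

For $D=1$, the claim follows from $\SD\geqslant1$. Otherwise, let $n\geqslant1$ satisfy $2n\leqslant D$, take $\ell$ from Lemma~\ref{lem:card}, and let $X,Y$ be independent and uniform on $\cW_\ell$.

The map $\pi_s$ is injective on $\cW_\ell\times\cW_\ell$. Indeed, if $x+sy=x'+sy'$ for two distinct pairs, then $y\neq y'$ and $s=(x-x')/(y'-y)$. The numerator and denominator are values of polynomials of complexity at most $\ell$, which contradicts $\ell<D$. Hence $H(X+sY)=2g(\ell)$.

For every $a\in\cR$, the variable $\pi_a(X,Y)$ takes values in $\cW_{\ell+1}$ and so has entropy at most $g(\ell+1)$. Therefore
\[
\SD(\cR;s)\geqslant\frac{2g(\ell)}{g(\ell+1)}\geqslant2\cdot2^{-(3k+1)/n}\geqslant2-\frac{2(3k+1)\ln2}{n}.
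\]
If $D=\infty$, let $n\to\infty$. If $D<\infty$, take $n=\lfloor D/2\rfloor\geqslant D/3$ and use $6(3k+1)\ln2\leqslant13(k+1)$.\hfill$\square$

\section{ENTROPY BALANCING}\label{sec:balance}

We turn to the lower bound. If \eqref{eq:sd} is nearly tight with an exponent close to $2$, then all projections along $\cR$ have nearly the same entropy, and $X$ and $Y$ are nearly independent. This is the balancing principle of \cite[Sec.~VI]{GSJBS}. The signals in \cite{GSJBS} are exactly independent. Ours are not, so we pass to the conditional laws of $Y$ given $X$, using the path argument behind the entropic Balog--Szemer\'edi--Gowers theorem \cite{Tao10}.

\begin{lemma}\label{lem:balance}
Let $X,Y$ be $\F$-valued, and put
\[
h:=\max_{a\in\cR}H\big(\pi_a(X,Y)\big),\qquad\delta:=2h-H(X,Y)\geqslant0.
\]
Let $U_x$ have the law of $Y$ given $X=x$, and let $\bar\rho(a):=\sum_x\Pr[X=x]\,\rho_{U_x}(a)$. Then
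\begin{align}
\bar\rho(a)&\leqslant3\delta,\qquad a\in\{1,r_1,\dots,r_k\},\label{eq:bal1}\\
H(X+sY)&\leqslant h+4\delta+\bar\rho(s).\label{eq:bal2}
\end{align}
\end{lemma}

\begin{proof}
Since $H(X),H(Y)\leqslant h$, we have
\begin{equation}\label{eq:basic}
H(Y|X)\geqslant h-\delta,\qquad H(X|Y)\geqslant h-\delta,\qquad I(X;Y)\leqslant\delta.
\end{equation}

For \eqref{eq:bal1}, let $Y_1,Y_2$ be conditionally independent copies of $Y$ given $X$. Each of the pairs $(Y_1,Y_2)$ and $(X+Y_1,X+aY_2)$ has entropy at most $2h$ and determines $Y_1-aY_2$. Together they determine $(X,Y_1,Y_2)$, whose entropy is $H(X,Y)+H(Y|X)\geqslant3h-2\delta$. By \eqref{eq:submod},
\[
H(Y_1-aY_2)\leqslant4h-(3h-2\delta)=h+2\delta.
\]
Thus $\bar\rho(a)=H(Y_1-aY_2|X)-H(Y|X)\leqslant3\delta$.

For \eqref{eq:bal2}, form a Markov chain $X-Y-\tilde X-\tilde Y$ in which $(\tilde X,Y)$ and $(\tilde X,\tilde Y)$ both have the law of $(X,Y)$. By \eqref{eq:basic}, its joint entropy is
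\[
H(X,Y)+H(X|Y)+H(Y|X)\geqslant4h-3\delta.
\]
The variable
\[
X+\tilde Y=(X+Y)-(\tilde X+Y)+(\tilde X+\tilde Y)
\]
is determined by the pair $(X,\tilde Y)$, and also by the three sums on the right. The pair has entropy at most $2h$, the three sums have joint entropy at most $3h$, and together they determine the whole chain. So \eqref{eq:submod} gives
\[
H(X+\tilde Y)\leqslant h+3\delta.
\]
Given $\tilde X=x$, the variable $\tilde Y$ is independent of $(X,Y)$, and both $Y$ and $\tilde Y$ have the law of $U_x$. Applying \eqref{eq:triangle} conditionally, with $A=X$, $B=-sY$, and $C=-\tilde Y$, we get
\begin{align*}
H(X+sY|\tilde X)&\leqslant H(X+\tilde Y|\tilde X)+H(\tilde Y-sY|\tilde X)-H(\tilde Y|\tilde X)\\
&\leqslant h+3\delta+\bar\rho(s).
\end{align*}
Removing the conditioning costs at most $I(X,Y;\tilde X)=I(Y;\tilde X)\leqslant\delta$.
\end{proof}

\section{ENTROPY GROWTH}\label{sec:growth}

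This section proves Theorem~\ref{thm:dil}. Fix a list $b_1,\dots,b_\beta$ of nonzero elements of $\F$, with repetitions allowed. Suppose that forming $\sum_jb_jU_j$ from independent copies of $U$ raises the entropy by $\gamma$. Repeating the operation $m$ times produces a sum with $\beta^m$ terms. We show that, after a little side information about each copy has been revealed, this sum has entropy only $O(m\gamma)$ above that of $U$. In the usual analogy between sumsets and entropy, entropy corresponds to the logarithm of cardinality. Here we run the argument of \cite{Petridis12} with entropy in the role of cardinality itself, and with conditioning in the role of passing to a subset.

Given a pair $(U,Z)$ and $n\geqslant0$, take independent copies $(U_\omega,Z_\omega)$ indexed by the words $\omega\in\{1,\dots,\beta\}^n$, and set
\[
b_\omega:=\prod_{i=1}^nb_{\omega_i},\qquad S_n:=\sum_\omega b_\omega U_\omega,\qquad\Delta_n:=H\big(S_n\,\big|\,(Z_\omega)_\omega\big)-H(U|Z).
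\]
Then $\Delta_0=0$, and $\Delta_n\geqslant0$ by \eqref{eq:mono}.

\begin{lemma}\label{lem:growth}
Let $U$ be $\F$-valued, and let $\gamma:=H(\sum_jb_jU_j)-H(U)$ for independent copies $U_j$ of $U$. For all $m\geqslant1$ and $\theta>0$, there is a random variable $Z$, jointly distributed with $U$, such that
\begin{equation}\label{eq:growth}
\tfrac12\Delta_m+I(U;Z)\leqslant m\gamma+\theta.
\end{equation}
\end{lemma}

\begin{proof}
For any pair $(V,T)$ with $V$ taking values in $\F$, define
\[
F(V|T):=H\Big(\sum_{j=1}^\beta b_jV_j\,\Big|\,T_1,\dots,T_\beta\Big),
\]
where the $(V_j,T_j)$ are independent copies of $(V,T)$. Put $\kappa=1+1/m$ and $\eta=\theta/(m+m\beta^m)$.

\textit{Choice of $Z$.} Consider, over all finitely-valued $Z$ jointly distributed with $U$, the functional
\[
\Phi(Z):=F(U|Z)-\kappa H(U|Z)+\frac{H(U)}{m}=\Delta_1+\frac{I(U;Z)}{m}.
\]
It is nonnegative, and it equals $\gamma$ for constant $Z$. Fix a $Z$ for which $\Phi(Z)$ is within $\eta$ of the infimum. Then
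\begin{equation}\label{eq:start}
\Delta_1+\frac{I(U;Z)}{m}\leqslant\gamma+\eta.
\end{equation}
Moreover, every competitor $Z^+$ satisfies
\begin{equation}\label{eq:min}
F(U|Z)-F(U|Z^+)\leqslant\kappa\big(H(U|Z)-H(U|Z^+)\big)+\eta.
\end{equation}

\textit{Adding one term.} Let $(V,T)$ be independent of $(U,Z)$, and let $c\in\F\setminus\{0\}$. We claim that
\begin{equation}\label{eq:step}
F(V+cU|Z,T)-F(V|T)\leqslant\kappa\big(H(V+cU|Z,T)-H(V|T)\big)+\eta.
\end{equation}
Set $Z^+:=(Z,T,V+cU)$. Take $\beta$ independent copies of $(U,Z,V,T)$, and write $\bZ,\bT,\bZ^+$ for the resulting $\beta$-tuples. With $A:=\sum_jb_jU_j$ and $B:=\sum_jb_jV_j$, we have
\[
\sum_jb_j(V_j+cU_j)=B+cA.
\]
In particular, $\bZ^+$ determines $(\bZ,\bT,B+cA)$. Since $A$ and $B$ are conditionally independent given $(\bZ,\bT)$,
\begin{align*}
F(V+cU|Z,T)-F(V|T)&=I(A;B+cA\,|\,\bZ,\bT)\\
&\leqslant H(A|\bZ)-H(A|\bZ^+)\\
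&=F(U|Z)-F(U|Z^+).
\end{align*}
On the other hand, the independence of $(V,T)$ and $(U,Z)$ gives
\[
H(U|Z)-H(U|Z^+)=I(U;V+cU\,|\,Z,T)=H(V+cU|Z,T)-H(V|T).
\]
Substituting both relations into \eqref{eq:min} proves \eqref{eq:step}.

\textit{Iteration.} Build $S_n$ by adding its $\beta^n$ terms one at a time, conditioning each partial sum on the side information of its terms. The first partial sum is a nonzero multiple of a copy of $U$. Its conditional entropy is $H(U|Z)$, and its $F$-value is $F(U|Z)=H(U|Z)+\Delta_1$. The last partial sum is $S_n$. Its conditional entropy is $H(U|Z)+\Delta_n$, and its $F$-value is $H(U|Z)+\Delta_{n+1}$, because combining $\beta$ independent copies of $S_n$ with weights $b_j$ yields $S_{n+1}$. Summing \eqref{eq:step} over the additions gives
\[
\Delta_{n+1}-\Delta_1\leqslant\kappa\Delta_n+\beta^n\eta.
\]
As $\Delta_0=0$ and $\sum_{n<m}\kappa^n=m(\kappa^m-1)\leqslant2m$, it follows that
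\[
\Delta_m\leqslant2m(\Delta_1+\beta^m\eta).
\]
Together with \eqref{eq:start}, this gives $\frac12\Delta_m+I(U;Z)\leqslant m\gamma+m(1+\beta^m)\eta$, which is \eqref{eq:growth}.
\end{proof}

Lemma~\ref{lem:growth} concerns independent copies, whereas all terms of $P(r)U$ involve the same copy. We bridge this difference by hiding each term in a large block of independent copies with the same coefficient.

\begin{proof}[Proof of Theorem~\ref{thm:dil}]
Let the list $(b_j)$ consist of $k+1$ copies of $1$, $k+1$ copies of $-1$, and $-r_1,\dots,-r_k$. Apply \eqref{eq:many} with one of the terms of coefficient $1$ as base point. By \eqref{eq:plus}, each of the other $k$ such terms contributes at most $2\rho_U(1)$. Hence
\begin{equation}\label{eq:gamma}
\gamma\leqslant(3k+1)\rho_U(1)+\sum_{i=1}^k\rho_U(r_i).
\end{equation}
Put $m=3D+3$, fix $\theta>0$, and take $Z$ from Lemma~\ref{lem:growth}. Let $(U,Z)$, $(U',Z')$, and the pairs $(U_\omega,Z_\omega)$ forming $S_m$ be independent copies. Write $\bZ$ for the collection of all their side information. Given $\bZ$, the variables $U,U',U_\omega$ are independent.

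Write $s=P(r)/Q(r)$ with $P,Q$ of complexity at most $D$, and let
\[
G:=Q(r)U-P(r)U',
\]
so that $\rho_U(s)=H(G)-H(U)$. Expanding each integer coefficient as a sum of $\pm1$'s, we obtain
\[
G=\sum_{\tau=1}^Nc_\tau U^{(\tau)},
\]
where each $U^{(\tau)}$ is $U$ or $U'$, and each $c_\tau$ is a signed monomial $\pm r^u$ with $|u|\leqslant D$. There are at most $(k+1)^D$ such exponents $u$, and $P,Q\neq0$, so
\[
2\leqslant N\leqslant2(2k+2)^D.
\]

\textit{Blocks.} Fix $u$ with $|u|\leqslant D$, and fix a sign. Consider the words of length $m$ whose first $|u|$ letters select each $-r_i$ exactly $u_i$ times, in a fixed order, and whose other letters select entries $\pm1$. Half of these words produce the prescribed formal sign. Their number is
\[
\tfrac12(2k+2)^{m-|u|}\geqslant4(2k+2)^{2D}\geqslant N^2.
\]
Different choices of $u$ and the sign give disjoint families of words. We can therefore choose pairwise disjoint sets $\Omega_1,\dots,\Omega_N$, each containing $N$ words, with $b_\omega=c_\tau$ for $\omega\in\Omega_\tau$. Define
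\[
V_\tau:=c_\tau\Big(U^{(\tau)}+\sum_{\omega\in\Omega_\tau}U_\omega\Big).
\]
Then $S_m+G$ is the sum of $V_1,\dots,V_N$ and of the terms $b_\omega U_\omega$ outside the blocks.

\textit{Cost of one block.} For independent copies $(U_j,Z_j)$ of $(U,Z)$, let
\[
a_n:=H(U_1+\dots+U_n\,|\,Z_1,\dots,Z_n).
\]
By \eqref{eq:kv}, the increments $a_{n+1}-a_n$ are nonincreasing. The sum $S_m$ contains at least $N^2\geqslant N+1$ terms with coefficient $1$, so \eqref{eq:mono} gives $a_{N+1}-a_1\leqslant\Delta_m$. Consequently,
\begin{equation}\label{eq:block}
I(U,U';V_\tau|\bZ)=a_{N+1}-a_N\leqslant\frac{\Delta_m}{N}.
\end{equation}

\textit{Cost of all blocks.} Given $(U,U',\bZ)$, the $V_\tau$ are independent. Data processing and \eqref{eq:block} yield
\begin{align*}
H(S_m+G|\bZ)-H(S_m|\bZ)&=I(U,U';S_m+G\,|\,\bZ)\\
&\leqslant I(U,U';V_1,\dots,V_N\,|\,\bZ)\\
&\leqslant\sum_{\tau=1}^NI(U,U';V_\tau|\bZ)\leqslant\Delta_m.
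\end{align*}
By \eqref{eq:mono}, it follows that
\[
H(G|\bZ)\leqslant H(S_m+G|\bZ)\leqslant H(U|Z)+2\Delta_m.
\]
Also, $I(G;\bZ)\leqslant I(U,U';\bZ)=2I(U;Z)$. Using $H(U|Z)=H(U)-I(U;Z)$ and then \eqref{eq:growth}, we arrive at
\[
\rho_U(s)\leqslant2\Delta_m+I(U;Z)\leqslant4(m\gamma+\theta).
\]
Since $m\leqslant6D$ and $\theta$ is arbitrary, \eqref{eq:gamma} completes the proof.
\end{proof}

\section{PROOF OF THE LOWER BOUND IN THEOREM \ref{thm:main}}\label{sec:lower}

We may assume that $D<\infty$. Take any $X,Y$, and use the notation of Lemma~\ref{lem:balance}. If $h=0$, there is nothing to prove. Otherwise define $\varepsilon\geqslant0$ by
\[
H(X+sY)=(2-\varepsilon)h.
\]
As $H(X,Y)\geqslant H(X+sY)$, we have $\delta\leqslant\varepsilon h$.

Apply Theorem~\ref{thm:dil} to each $U_x$ and average over $x$. The right-hand side of \eqref{eq:dil} is linear in the dilation costs, so \eqref{eq:bal1} gives
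\[
\bar\rho(s)\leqslant24D\,(4k+1)\cdot3\delta.
\]
Inserting this into \eqref{eq:bal2} and dividing by $h$, we find
\[
2-\varepsilon\leqslant1+4\varepsilon+72(4k+1)D\,\varepsilon.
\]
Hence $1\leqslant\big(5+72(4k+1)D\big)\varepsilon\leqslant300(k+1)D\,\varepsilon$. Since $X,Y$ were arbitrary, the lower bound in \eqref{eq:main} follows.\hfill$\square$

\section{OPTIMALITY OF THE LOWER BOUND FOR ALL NUMBERS OF SLOPES}\label{sec:sharp}

For fixed $k$, the two sides of \eqref{eq:main} agree up to a constant. We now show that the lower bound is attained up to an absolute constant even when $k$ grows.

\begin{proposition}
For all $k\geqslant2$ and $D\geqslant1$, there are integer slopes $r_1,\dots,r_k,s$ in $\F=\mathbb{Q}$ with rational complexity exactly $D$ and
\[
2-\SD(\cR;s)\leqslant\frac{5}{kD}.
\]
\end{proposition}

\begin{proof}
First treat the $r_i$ as indeterminates, and put $s=r_1^D+\dots+r_k^D$. If $P=sQ$ with $Q\neq0$, then $\deg P\geqslant D$. So the rational complexity of $s$ is $D$. Let $n=kD$ and
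\[
\mathcal{U}:=\big\{u\in\{0,\dots,n-1\}^k:\max_iu_i\geqslant n-D\big\}.
\]
Then $|\mathcal{U}|=n^k\big(1-(1-1/k)^k\big)\geqslant n^k/2$. Let $X,Y$ be independent and uniform on the polynomials $\sum_{u\in\mathcal{U}}a_ur^u$ with $a_u\in\{0,\dots,L-1\}$.

A nonzero polynomial supported on $\mathcal{U}$ has degree at least $n-D$ in some variable. Its product with $s$ has degree at least $n$ in that variable, and so is not supported on $\mathcal{U}$. Hence $\pi_s$ is injective on the range of $(X,Y)$, and
\[
H(X+sY)=2|\mathcal{U}|\log L.
\]
Multiplication by $r_i$ moves an exponent out of $\mathcal{U}$ only if $u_i=n-1$. Each projection along $\cR$ therefore involves at most $|\mathcal{U}|+n^{k-1}\leqslant(1+2/n)|\mathcal{U}|$ monomials, with coefficients in $\{0,\dots,2L-1\}$. For $L$ large enough,
\[
\frac{H(X+sY)}{\max_{a\in\cR}H(\pi_a(X,Y))}\geqslant\frac{2\log L}{(1+2/n)\log(2L)}\geqslant2-\frac5n.
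\]

With $L$ fixed, three properties are needed: injectivity of $\pi_s$ on the range of $(X,Y)$, distinctness of the slopes, and the absence of a representation of complexity below $D$. They are guaranteed by the nonvanishing of finitely many nonzero polynomials in $r$, so they hold at some integer point. Substituting this point preserves $H(X+sY)$ and does not increase the other entropies.
\end{proof}

\section{AN APPLICATION}\label{sec:app}

Theorem~\ref{thm:dil} has a counterpart for sumsets, which extends the logarithmic bound of \cite{Bukh08} for a single integer dilate to rational functions of several dilates. We use Ruzsa's triangle inequality \cite[Lem.~2.6]{TaoVu}: finite subsets $\cA,\cB,\mathcal{C}$ of an abelian group satisfy $|\cB|\,|\cA-\mathcal{C}|\leqslant|\cA-\cB|\,|\cB-\mathcal{C}|$. Below, $a\cA=\{ax:x\in\cA\}$.

\begin{corollary}\label{cor:sets}
Let $r$, $s$, and $D$ be as in Theorem~\ref{thm:dil}. Let $\cA\subseteq\F$ be finite and nonempty, with $|\cA-a\cA|\leqslant K|\cA|$ for all $a\in\{1,r_1,\dots,r_k\}$. Then
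\[
|\cA-s\cA|\leqslant K^{96(k+1)D}|\cA|.
\]
\end{corollary}

\begin{proof}
Let $U$ be uniform on $\cA$. Then $\rho_U(a)\leqslant\log K$ for the listed values of $a$, so $\rho_U(s)\leqslant\Lambda:=24(4k+1)D\log K$. Some value $z$ of $U-sU'$ thus has probability at least $2^{-\Lambda}/|\cA|$. In other words, $\cB:=\cA\cap(z+s\cA)$ has at least $2^{-\Lambda}|\cA|$ elements. Now
\[
|\cB|\,|\cA-s\cA|\leqslant|\cA-\cB|\,|\cB-s\cA|\leqslant|\cA-\cA|^2\leqslant K^2|\cA|^2,
\]
and $K^22^\Lambda\leqslant K^{96(k+1)D}$.
\end{proof}

Conlon and Lim \cite{CLmodp} studied the least value of $|\cA+\lambda\cA|/|\cA|$ over sets $\cA\subseteq\F_p$ of density $\alpha$, where the integer $\lambda$ is large in terms of $\alpha$ and the prime $p$ is large in terms of both. They constructed sets for which this ratio is at most $\exp(C\sqrt{\log(1/\alpha)})$, and they proved a lower bound of the same shape with a smaller power of the logarithm. We show that their construction is optimal up to the constant $C$.

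\begin{theorem}\label{thm:modp}
There is an absolute constant $c>0$ with the following property. Let $p$ be prime, let $\cA\subseteq\F_p$ have $|\cA|=\alpha p$ with $0<\alpha\leqslant1/4$, and put $D=\lceil\sqrt{2\log(1/\alpha)}\,\rceil$. If $\lambda\geqslant2^D$ is an integer and $p>\lambda^{D+1}$, then
\[
|\cA+\lambda\cA|\geqslant2^{c\sqrt{\log(1/\alpha)}}\,|\cA|.
\]
\end{theorem}

\begin{proof}
Let $K=|\cA+\lambda\cA|/|\cA|$. The triangle inequality with $\cB=-\lambda\cA$ gives $|\cA-\cA|\leqslant K^2|\cA|$.

Let $\mathcal{S}$ be the set of nonzero integers $\sum_{j=0}^Da_j\lambda^j$ with $0\leqslant a_j<2^D$. By the hypotheses on $\lambda$ and $p$, these are distinct and nonzero modulo $p$, and $|\mathcal{S}|\geqslant2^{D^2}\geqslant\alpha^{-2}$. Each has rational complexity at most $D$ relative to $r_1=-\lambda$. Corollary~\ref{cor:sets}, with $k=1$ and $K^2$ in place of $K$, gives
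\begin{equation}\label{eq:cheap}
|\cA-s\cA|\leqslant K^{384D}|\cA|\qquad\text{for all }s\in\mathcal{S}.
\end{equation}

Let $E(s)$ be the number of solutions of $x_1-sx_2=x_3-sx_4$ in $\cA^4$, and let $f(t)=|\sum_{x\in\cA}e^{2\pi itx/p}|^2$. Then
\[
E(s)=\frac1p\sum_{t\in\F_p}f(t)f(st),\qquad\sum_{t\in\F_p}f(t)=p|\cA|.
\]
For $t\neq0$, the points $st$ with $s\in\mathcal{S}$ are distinct. Separating the term $t=0$, we obtain
\[
\frac1{|\mathcal{S}|}\sum_{s\in\mathcal{S}}E(s)\leqslant\frac{|\cA|^4}{p}+\frac{p|\cA|^2}{|\mathcal{S}|}\leqslant\frac{2|\cA|^4}{p}.
\]
By the Cauchy--Schwarz inequality, some $s\in\mathcal{S}$ satisfies $|\cA-s\cA|\geqslant|\cA|^4/E(s)\geqslant p/2$. Comparing with \eqref{eq:cheap} gives
\[
384D\log K\geqslant\log\frac1{2\alpha}\geqslant\frac12\log\frac1\alpha.
\]
Since $D\leqslant3\sqrt{\log(1/\alpha)}$, the claim holds with $c=1/2304$.
\end{proof}

\section*{Appendix: Standard Entropy Inequalities}

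The following facts are well known \cite{KV83,Tao10,GMT25}. We also use their conditional versions, which follow by averaging.

\textit{Independent sums.} For independent $A,B,C$ in an abelian group,
\begin{align}
H(A+B)&\geqslant H(A),\label{eq:mono}\\
H(A+B+C)-H(A+B)&\leqslant H(A+C)-H(A).\label{eq:kv}
\end{align}
The first inequality follows by conditioning on $B$. The second is the data processing inequality $I(C;A+B+C)\leqslant I(C;A+C)$. Repeated use of \eqref{eq:kv} gives, for independent $A,B_1,\dots,B_n$,
\begin{equation}\label{eq:many}
H\Big(A+\sum_jB_j\Big)-H(A)\leqslant\sum_j\big(H(A+B_j)-H(A)\big).
\end{equation}
For independent copies $U_1,U_2,U_3$ of $U$, we have $H(U_1+U_2)\leqslant H(-U_3+U_1+U_2)$. Applying \eqref{eq:many} with $A=-U_3$ yields
\begin{equation}\label{eq:plus}
H(U_1+U_2)-H(U)\leqslant2\rho_U(1).
\end{equation}

\textit{Submodularity.} If $C$ is a function of $A$ and also a function of $B$, and if $J$ is a function of $(A,B)$, then
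\begin{equation}\label{eq:submod}
H(C)+H(J)\leqslant H(A)+H(B).
\end{equation}
Indeed, $H(A)+H(B)=H(A,C)+H(B,C)\geqslant H(A,B,C)+H(C)$.

\textit{Triangle inequality.} If $C$ is independent of the pair $(A,B)$, then
\begin{equation}\label{eq:triangle}
H(A-B)\leqslant H(A-C)+H(B-C)-H(C),
\end{equation}
even when $A$ and $B$ are dependent. To prove this, note that each of the pairs $(A,B)$ and $(A-C,B-C)$ determines $A-B$. Together they determine $(A,B,C)$, which has entropy $H(A,B)+H(C)$. Now apply \eqref{eq:submod} and cancel $H(A,B)$.

\end{document}
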